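\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LD}{\mathcal{L}_\Delta}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tg}{T^{\Delta}_{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\title[Definable types of maximal growth]{Definable types of maximal growth and imaginaries in fields with generic derivations}
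\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brouette, Cubides Kovacsics and Point proved that a non-empty definable set $X$ in a closed ordered differential field contains a type which is definable over a code for $X$ and has the $\delta$-dimension of $X$. We show that the whole Kolchin polynomial can be preserved, and that finitely many such types attain the dimensions of all jet sets of $X$. The latter statement holds for any finite number of generic derivations, commuting or not, on any o-minimal expansion of a real closed field. For algebraically bounded fields we reduce it to a condition on unary sets in the base theory. The method also shows that generic derivations on an algebraically bounded field create no new imaginaries, as conjectured by Fornasiero and Terzo.
\end{abstract}

\maketitle

\section*{Introduction}

In an unstable theory a definable set seldom has a distinguished generic type, but it may still contain a type that can be defined from the set alone. Following \cite{BCP}, definable types are said to be \emph{dense over codes} if every non-empty definable set $X$ contains a type definable over a code for $X$, and \emph{dense over $a$-codes} if the algebraic closure of the code is allowed. The second property is the main hypothesis of Hrushovski's criterion for elimination of imaginaries \cite{Hru,Joh}. Given a dimension function $d$, one speaks of \emph{$d$-density} when the type can also be chosen of the same dimension as $X$. The main theorem of Brouette, Cubides Kovacsics and Point \cite[Theorem B]{BCP} states that definable types are $\delta$-$\dim$-dense over codes in Singer's theory CODF of closed ordered differential fields \cite{Sin}.

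The $\delta$-dimension is a coarse invariant: it does not distinguish a point from the solution set of a differential equation of high order. We replace it by the sequence of dimensions of all jets, and we replace CODF by a large class of theories. Let $T$ be the theory of an algebraically bounded field of characteristic $0$, possibly with extra structure, or of an o-minimal expansion of a real closed field. Let $\Tg$ be the theory of models of $T$ with generic derivations $\Delta=(\delta_1,\dots,\delta_m)$. It comes in a commuting and a non-commuting version \cite{FT1,FK,FKM}, and we treat both. For $T=\mathrm{RCF}$ and $m=1$ it is CODF. Write $\nabla_t a$ for the tuple of derivatives of $a$ of order at most $t$. If $a$ realizes a type $p$ over a model $K$, and $X$ is a definable set, their \emph{growth functions} are
\[
H_p(t):=\dim(\nabla_t a/K),\qquad H_X(t):=\max\{H_p(t): p\text{ is a type in }X\},
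\]
where $\dim$ is the dimension of $T$. For commuting derivations these functions are eventually polynomials, the \emph{Kolchin polynomials} of $p$ and of $X$. In CODF the $\delta$-dimension is just the coefficient of $t$.

\begin{mainthm}\label{thm:A}
Let $T$ be an o-minimal expansion of $\mathrm{RCF}$, or the theory $\mathrm{RCVF}$ of real closed valued fields. Let $K\models\Tg$ and let $X\subseteq K^n$ be a non-empty definable set. There are types $p_1,\dots,p_\ell\in S_n(K)$ in $X$, definable over a code for $X$, such that every $p\in S_n(K)$ in $X$ satisfies $H_p\leq H_{p_j}$ for some $j$. In particular,
\[
H_X(t)=\max_{j\leq \ell}H_{p_j}(t)\quad\text{for every }t\geq 0.
\]
If the derivations commute, one of the $p_j$ has the same Kolchin polynomial as $X$.
\end{mainthm}

This strengthens \cite[Theorem B]{BCP} already for CODF, where we also obtain a generic type of every Kolchin component of $X$, definable over the code (Corollary \ref{cor:components}). The number $\ell$ is bounded in terms of $n$, $m$ and the order of $X$, and it cannot always be $1$. The proof in \cite{BCP} reduces to one variable through additivity of the dimension in fibers. This route is closed to us, since the Kolchin polynomial is not additive (Remark \ref{rem:examples}).

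We say that definable types are \emph{$H$-dense over codes} in $\Tg$ when types $p_1,\dots,p_\ell$ as in Theorem \ref{thm:A} always exist, and similarly for $a$-codes. Theorem \ref{thm:A} is a case of the following transfer principle, which also applies to algebraically closed valued fields.

\begin{mainthm}\label{thm:B}
Consider the following statements.
\begin{enumerate}[\upshape(1)]
\item In $T$, definable $1$-types are $\dim$-dense over codes.
\item In $\Tg$, definable types are $H$-dense over codes.
\item In $\Tg$, definable $1$-types are dense over codes.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If the derivations vanish on the definable closure of $\emptyset$ in $T$, the three statements are equivalent. The same holds with $a$-codes in place of codes.
\end{mainthm}

The vanishing condition is automatic in the o-minimal case, and whenever that definable closure is algebraic over $\mathbb{Q}$.

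In \cite{BCP}, density serves to reprove Point's elimination of imaginaries for CODF \cite{Poi}, and \cite[Remark 3.6]{BCP} describes an obstacle to treating other fields in this way. Our construction yields the general result directly, with no hypothesis on definable types.

\begin{mainthm}\label{thm:C}
Every definable set $X$ in a model of $\Tg$ has the form $\nabla_r^{-1}(Y)$, where $Y$ is definable in the language of $T$ and a code for $Y$ is a code for $X$. Hence every imaginary of $\Tg$ is interdefinable with an imaginary of $T$.
\end{mainthm}

For algebraically bounded $T$, the last assertion is a conjecture of Fornasiero and Terzo \cite[Conjecture 3.7]{FT2}, still listed as open in \cite{FKM}. It was known when $T$ carries a suitable definable topology, by Cubides Kovacsics and Point \cite{CP} and by \cite{FT2}. For simple $T$, the transfer of elimination of imaginaries and of its geometric form is proved in \cite{FT2}. For o-minimal $T$, elimination of imaginaries in $\Tg$ is due to Fornasiero and Kaplan \cite{FK} and, without commutation, to Fornasiero, Kaplan and Matthews \cite{FKM}. On the side of definable types, the closest result we know besides \cite{BCP} is Rideau's density criterion for enrichments of algebraically closed valued fields \cite{Rid}, which is not concerned with growth functions.

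The proofs combine two tools. The first lifts types of $T$ to types of $\Tg$. Its existence part is a version of Pierce's prolongation theorem \cite{Pie}, whose coherence argument also underlies the axiomatizations in \cite{FK,FT1}. We reprove it in a form that covers all our theories and keeps track of parameters. The second tool selects a canonical representative of a definable set known only up to lower dimension. It takes the place of the topological closure used in \cite{BCP}. With this substitute, the induction proving Theorem \ref{thm:C} follows the pattern of Tressl's argument, as presented in \cite{FK,CP}.

Section \ref{sec:prelim} collects the background and attaches to each type a combinatorial invariant, its staircase. The two tools are developed in Section \ref{sec:tools}. Theorem \ref{thm:C} is proved in Section \ref{sec:EI}. Section \ref{sec:density} contains the proofs of Theorems \ref{thm:A} and \ref{thm:B}, and ends by showing that growth functions are definable in families.

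\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is a complete $\cL$-theory and $F:=\dcl(\emptyset)$. We assume one of the following.
\begin{itemize}
\item[(AB)] $T$ expands the theory of fields of characteristic $0$ and is \emph{algebraically bounded}: in every model, $\acl(A)$ is the relative algebraic closure of the field $F(A)$.
\item[(OM)] $T$ is an o-minimal expansion of RCF.
\end{itemize}
After a definitional expansion, $T$ eliminates quantifiers. The symbols $\acl$, $\dcl$, $\dim$ and the words \emph{independent} and \emph{basis} always refer to $T$.

\subsection{Dimension}
In both cases $\acl$ has the exchange property and $T$ eliminates $\exists^\infty$; see \cite{vdD} and \cite[\S2]{FT1}. The rank $\dim(u/A)$ of a tuple is therefore additive. The dimension of an $\cL(A)$-definable set $Y$ is the maximum of $\dim(u/A)$ for $u\in Y$ in a saturated model, with $\dim\emptyset=-\infty$. It is definable in families without extra parameters. The dimension of an $\cL$-type is the rank of a realization, or equivalently the least dimension of a set in the type.

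\subsection{Generic derivations}
In case (AB), \emph{derivation} has its usual meaning. In case (OM) it means a $T$-derivation \cite{FK}, that is, a map $D$ with $Df(u)=\sum_j\frac{\partial f}{\partial x_j}(u)Du_j$ for every $\emptyset$-definable $C^1$ function $f$ with open domain. Such a map vanishes on $F$. The next fact is classical in case (AB), and is in \cite[\S2]{FK} in case (OM).

\begin{fact}\label{fact:der}
Let $M\preceq N$ be models of $T$.
\begin{enumerate}[\upshape(1)]
\item If $E\subseteq N$ is independent over $M$, every derivation of $M$ extends to a derivation of $N$ with arbitrarily prescribed values on $E$.
\item Differences and commutators of derivations of $N$ are derivations.
\item A derivation of $N$ which vanishes on $F\cup A$ vanishes on $\acl(A)$.
\end{enumerate}
\end{fact}

Fix $m\geq1$ and derivations $\eta_1,\dots,\eta_m$ of $F$, all zero in case (OM). Let $\LD:=\cL\cup\{\delta_1,\dots,\delta_m\}$. The theory $T^\Delta$ extends $T$ by stating that $\delta_i$ is a derivation extending $\eta_i$. In the \emph{commuting case} we require in addition that the $\eta_i$, and the $\delta_i$, commute.

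\begin{definition}
A \emph{rule} consists of an $\cL$-formula $\chi(x;y)$, with $y$ a single variable, and $\emptyset$-definable functions $g_1,\dots,g_m$ with the following property. Whenever $N\models T$ and $N\models\chi(u;c)$, we have $c\in\acl(u)$, and $Dc=g_i(u;c;Du)$ for every derivation $D$ of $N$ extending $\eta_i$.
\end{definition}

If $c\in\acl(u)$, then $(u;c)$ satisfies the formula of some rule. In case (AB), take $P(x,y)=0\neq\frac{\partial P}{\partial y}(x,y)$ for a suitable $P\in F[x,y]$, and differentiate $P(u,c)=0$. In case (OM), write $c=f(u')$ with $u'$ an independent subtuple of $u$. The $\emptyset$-definable function $f$ is $C^1$ on a $\emptyset$-definable open set $O\ni u'$, and we take the formula $x'\in O\wedge y=f(x')$.

Let $\Theta$ be the free commutative monoid on $\delta_1,\dots,\delta_m$ in the commuting case, and the free monoid otherwise. Given $n\geq 1$, put $\Lambda:=\Theta\times\{1,\dots,n\}$. For $\lambda=(\theta,j)$ and an $n$-tuple $a$, write $\lambda a:=\theta a_j$ and $\theta'\lambda:=(\theta'\theta,j)$. We say that $\lambda$ \emph{divides} $\theta'\lambda$. The \emph{order} of $\lambda$ is the length of $\theta$. Let $\Lambda_t$ be the finite set of elements of order at most $t$, so that $\nabla_ta=(\lambda a)_{\lambda\in\Lambda_t}$.

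\begin{fact}\label{fact:mc}
The theory $T^\Delta$ has a model completion $\Tg$. Modulo $\Tg$, every $\LD$-formula $\varphi(x)$ is equivalent to $\psi(\nabla_rx)$ for some $r$ and some $\cL$-formula $\psi$.
\end{fact}

For (AB), see \cite[\S\S3--5]{FT1} and \cite[\S2]{FT2}. For (OM), see \cite[\S\S4 and 6]{FK} and \cite[Appendix B]{FKM}.

We fix a monster model $\U\models\Tg$. Types over $\U$ are called \emph{global}, and are realized in elementary extensions of $\U$. Every model of $T^\Delta$ containing $\U$ embeds over $\U$ in such an extension, and the embedding is $\cL$-elementary. Unless $\cL$ is mentioned, sets and types are meant in $\LD$. If $a$ realizes $p$, then $\nabla_tp$ denotes the $\cL$-type of $\nabla_ta$ over the domain of $p$. A set $X\subseteq\U^n$ has \emph{order at most $r$} if $X=\nabla_r^{-1}(Y)$ for an $\cL$-definable $Y\subseteq\U^{\Lambda_r}$.

For an $\cL$-definable set $Y$, let $[Y]_d$ be the set of global $\cL$-types in $Y$ of dimension at least $d$. It is closed in the Stone space, and $[Y]_d=[Y']_d$ if and only if $\dim(Y\sd Y')<d$.

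\subsection{Codes and definable types}
We write $c(Y)$ for a code of an $\cL$-definable set $Y$ in the sense of $T$, and $c_\Delta(X)$ for a code of $X$ in the sense of $\Tg$. The imaginary closures in $\Tg$ are $\dcl^{eq}_\Delta$ and $\acl^{eq}_\Delta$. Imaginaries of $T$ are imaginaries of $\Tg$, and $c(Y)$ is also a code for $Y$ in $\Tg$.

We use the following case of \cite[Proposition 2.2]{BCP}.

\begin{fact}\label{fact:1ton}
If definable $1$-types are $\dim$-dense over codes (resp.\ $a$-codes) in $T$, then so are definable $n$-types for all $n$.
\end{fact}

We also use a standard consequence of saturation: if a set and its complement are both small unions of $A$-definable sets, then the set is $A$-definable.

\subsection{Staircases}
Order $\Lambda$ by comparing first the order, then the index $j$, and then $\theta$ lexicographically. This linear order has type $\omega$. It satisfies $\lambda<\delta_i\lambda$, and $\mu<\lambda$ if and only if $\delta_i\mu<\delta_i\lambda$. For a family $u=(u_\lambda)$ and $J\subseteq\Lambda$, we abbreviate
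\[
u_J:=(u_\mu)_{\mu\in J},\qquad u_{<\lambda}:=(u_\mu)_{\mu<\lambda},\qquad u^J_{<\lambda}:=(u_\mu)_{\mu\in J,\ \mu<\lambda}.
\]
A \emph{staircase} is a subset of $\Lambda$ closed under taking divisors. Its \emph{corners} are the elements of its complement which are minimal for divisibility. Every element outside a staircase is a multiple of a corner. For a type $p\in S_n(K)$ over a model $K$, realized by $a$, let
\[
I(p):=\{\lambda\in\Lambda:\ \lambda a\notin\acl(K\cup\{\mu a:\mu<\lambda\})\}.
\]

\begin{lemma}\label{lem:stair}
\begin{enumerate}[\upshape(1)]
\item The set $I(p)$ is a staircase, and $H_p(t)=|I(p)\cap\Lambda_t|$.
\item For $J\subseteq\Lambda$, the condition $I(p)\supseteq J$ defines a closed subset of $S_n(K)$.
\item If $p'$ is an heir of $p$, then $I(p')=I(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda\notin I(p)$ if and only if $p$ contains a formula
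\begin{equation}\label{eq:alg}
\chi\bigl(k,(\mu x)_{\mu<\lambda};\lambda x\bigr),
\end{equation}
where $\chi$ is the formula of a rule and $k$ is a tuple from $K$. This gives (2) and (3). If $p$ contains \eqref{eq:alg}, the rule expresses $\delta_i\lambda a$ as an $\cL(K)$-definable function of the $\mu a$ with $\mu\leq\lambda$ and the $\delta_i\mu a$ with $\mu<\lambda$. All these indices are smaller than $\delta_i\lambda$, so $\delta_i\lambda\notin I(p)$. Finally, $\Lambda_t$ is an initial segment of $\Lambda$, so additivity gives the formula for $H_p$.
\end{proof}

Every type over a model has a global heir, and a global type definable over a model is an heir of its restriction. By part (3), it therefore suffices to prove our theorems over $\U$. From now on types are global unless stated otherwise.

\begin{definition}
A staircase is \emph{settled at $s$} if its corners lie in $\Lambda_s$, and any two corners which have a common multiple have one in $\Lambda_s$.
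\end{definition}

The next lemma is a non-effective form of the bounds in \cite{Pie}.

\begin{lemma}\label{lem:list}
For each $r$ there is a finite set $\cF_r$ of pairs $(I,s)$, with $s\geq r$ and $I$ a staircase settled at $s$, such that every staircase $J$ satisfies $J\cap\Lambda_s=I\cap\Lambda_s$ for some $(I,s)\in\cF_r$. This equality implies $J\subseteq I$.
\end{lemma}

\begin{proof}
We first find a pair $(I,s)$ for a given $J$. In the commuting case $J$ has finitely many corners by Dickson's lemma, so we take $I=J$ and $s$ large. In the other case, take $s=r$ and let $I$ consist of the elements with no divisor in $\Lambda_r\setminus J$. Its corners lie in $\Lambda_r$. Distinct corners have no common multiple, because the divisors of a word form a chain.

The staircases form a compact subset of $2^\Lambda$, and each condition $J\cap\Lambda_s=I\cap\Lambda_s$ is open in $J$. So finitely many pairs suffice. If the condition holds, then $J$ omits all corners of $I$, whence $J\subseteq I$.
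\end{proof}

In the commuting case, inclusion--exclusion over the corners shows that $|I\cap\Lambda_t|$ is a polynomial for large $t$ \cite[Chapter 0, \S17]{Kol}. This defines the Kolchin polynomial of a type. For CODF, its coefficient of $t$ is the differential transcendence degree \cite[Chapter II, \S12]{Kol}, which is the $\delta$-dimension \cite[Lemma 4.2]{BCP}.

\section{Lifting types and canonical sets}\label{sec:tools}

\subsection{Lifting types}
In this subsection $I$ is a staircase settled at $s$.

\begin{definition}
Choose a finite tuple $k$ from $\U$ and, for each $\lambda\in\Lambda_s\setminus I$, a rule $(\chi_\lambda,g_{\lambda,1},\dots,g_{\lambda,m})$. The $\cL$-definable subset of $\U^{\Lambda_s}$ given by
\begin{align}
&\chi_\lambda(k,x^I_{<\lambda};x_\lambda) &&(\lambda\in\Lambda_s\setminus I),\tag{Z1}\label{Z1}\\
&x_{\delta_i\lambda}=g_{\lambda,i}\bigl(k,x^I_{<\lambda};\,x_\lambda;\,\delta_ik,(x_{\delta_i\mu})_{\mu\in I,\,\mu<\lambda}\bigr) &&(\lambda\in\Lambda_{s-1}\setminus I,\ 1\leq i\leq m)\tag{Z2}\label{Z2}
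\end{align}
is called an \emph{$(I,s)$-chart}.
\end{definition}

By \eqref{Z1}, a chart has dimension at most $|I\cap\Lambda_s|$. In any of its types of that dimension, $x_{I\cap\Lambda_s}$ is independent over $\U$.

\begin{lemma}\label{lem:chart}
If $I(p)\cap\Lambda_s=I\cap\Lambda_s$, then $\nabla_sp$ contains an $(I,s)$-chart.
\end{lemma}

\begin{proof}
Let $a\models p$ and $u:=\nabla_sa$. By induction on $\lambda$, we have $u_\lambda\in\acl(\U u^I_{<\lambda})$ for $\lambda\in\Lambda_s\setminus I$. Choose $k$ and rules witnessing this. Then \eqref{Z1} holds, and \eqref{Z2} follows by applying the rules to $D=\delta_i$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $q^+$ be an $\cL$-type in the variables $x_{\Lambda_s\cup I}$ which contains an $(I,s)$-chart and in which $x_I$ is independent over $\U$. There is a unique type $p\in S_n(\U)$ whose realizations $a$ satisfy $(\lambda a)_{\lambda\in\Lambda_s\cup I}\models q^+$. It has $I(p)=I$. If $q^+$ is definable over a small set $A$ of imaginaries, then so is $p$.
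\end{proposition}

\begin{proof}
\textit{Step 1: existence.} Let $u$ realize $q^+$ in an $\cL$-elementary extension $N$ of $\U$. We define $u_\nu\in N$ for the remaining $\nu$ by recursion. Suppose that $\nu$ has order greater than $s$ and that $u_{<\nu}$ is defined. Call a derivation $D$ of $N$ \emph{$(i,\nu)$-adapted} if it extends the derivation $\delta_i$ of $\U$ and $Du_\mu=u_{\delta_i\mu}$ for all $\mu\in I$ with $\delta_i\mu<\nu$. Such derivations exist by Fact \ref{fact:der}(1). We maintain two conditions.
\begin{itemize}
\item[(a$_\nu$)] If $\lambda<\nu$ and $\lambda\notin I$, then $u_\lambda\in\acl(\U u^I_{<\lambda})$.
\item[(b$_\nu$)] If $D$ is $(i,\nu)$-adapted and $\delta_i\lambda<\nu$, then $Du_\lambda=u_{\delta_i\lambda}$.
\end{itemize}
For the first $\nu$ of order $s+1$, these follow from \eqref{Z1}, \eqref{Z2} and the definition of a rule.

Assume (a$_\nu$) and (b$_\nu$), and fix an $(i,\nu)$-adapted $D_i$ for each $i$. Let $R$ be the set of $i$ such that $\nu=\delta_i\lambda_i$ for some $\lambda_i\notin I$. If $\nu\in I$, then $R$ is empty and $u_\nu$ is already given. If $\nu\notin I$, then $R$ is non-empty, because $\nu$ is not a corner.

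We claim that $D_iu_{\lambda_i}$ does not depend on $i\in R$. In the non-commuting case $|R|\leq1$. In the commuting case, let $i\neq j$ be in $R$ and write $\nu=\delta_i\delta_j\kappa$. Suppose first that $\kappa\notin I$. For $\mu<\kappa$, condition (b$_\nu$) gives
\[
D_iD_ju_\mu=u_{\delta_i\delta_j\mu}=D_jD_iu_\mu .
\]
So $[D_i,D_j]$ vanishes on $\U$ and on $u_{<\kappa}$. By (a$_\nu$) and Fact \ref{fact:der}, it vanishes on $u_\kappa$. Since $D_ju_\kappa=u_{\lambda_i}$ and $D_iu_\kappa=u_{\lambda_j}$, this says that $D_iu_{\lambda_i}=D_ju_{\lambda_j}$.

In general, choose corners $\beta_i$ dividing $\lambda_i$ and $\beta_j$ dividing $\lambda_j$. Their least common multiple $\gamma$ lies in $\Lambda_s$, since $I$ is settled at $s$. Thus $\gamma$ divides $\nu$ properly, and $\nu=\delta_l\lambda_l$ for some $l$ and some multiple $\lambda_l$ of $\gamma$. In particular $l\in R$. If $l\neq i$, write $\nu=\delta_i\delta_l\kappa'$. Then $\kappa'$ is the greatest common divisor of $\lambda_i$ and $\lambda_l$. So $\beta_i$ divides $\kappa'$, and $\kappa'\notin I$. The previous paragraph gives $D_iu_{\lambda_i}=D_lu_{\lambda_l}$, an equality which is trivial if $l=i$. The same applies to $j$, and the claim follows.

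For $\nu\notin I$, set $u_\nu:=D_iu_{\lambda_i}$ with $i\in R$. A rule for $u_{\lambda_i}$ over $\U u^I_{<\lambda_i}$ shows that $u_\nu\in\dcl(\U u_{<\nu})$. This gives (a$_{\nu'}$) for the successor $\nu'$ of $\nu$. For (b$_{\nu'}$), let $D$ be $(i,\nu')$-adapted. The only case not covered by (b$_\nu$) or by adaptedness is $\lambda=\lambda_i$ with $i\in R$. Here $D-D_i$ vanishes on $\U$ and on $u^I_{<\lambda_i}$, hence on $u_{\lambda_i}$. So $Du_{\lambda_i}=u_\nu$, and the recursion is complete.

Extend $u_I$ by a set $E$ to a basis of $N$ over $\U$. Extend each $\delta_i$ to $N$ so that it vanishes on $E$ and $\delta_iu_\mu=u_{\delta_i\mu}$ for $\mu\in I$. This derivation is $(i,\nu)$-adapted for every $\nu$, so $\delta_iu_\lambda=u_{\delta_i\lambda}$ for all $\lambda$. In the commuting case the commutators vanish on $\U$, $u_I$ and $E$, hence on $N$. Thus $N\models T^\Delta$, and $N$ embeds over $\U$ in an elementary extension of $\U$. The type of $a:=u_{\Lambda_0}$ is as required.

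\smallskip
\textit{Step 2: the staircase.} Let $p$ be any type as in the statement, and let $a\models p$. By \eqref{Z1}, $I(p)$ omits the corners of $I$, so $I(p)\subseteq I$. Hence each $\mu a$ is algebraic over $\U$ and the $\lambda a$ with $\lambda\in I$ and $\lambda\leq\mu$. As $(\lambda a)_{\lambda\in I}$ is independent over $\U$, we get $I(p)=I$.

\smallskip
\textit{Step 3: uniqueness.} Let $a$ and $a'$ realize two such types. We show by induction on $\nu$ that their derivatives indexed by $\Lambda_s\cup I\cup\{\mu:\mu\leq\nu\}$ have the same $\cL$-type over $\U$. Only $\nu\notin\Lambda_s\cup I$ needs attention. Then $\nu=\delta_i\lambda$ with $\lambda\notin I$. By Step 2, $a$ satisfies a formula \eqref{eq:alg} for $\lambda$, and by induction so does $a'$. The rule now expresses $\nu a$ and $\nu a'$ by the same $\cL(\U)$-definable function of derivatives of smaller index. This completes the induction, and Fact \ref{fact:mc} shows that the two types are equal.

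\smallskip
\textit{Step 4: definability.} Let $\varphi(x,y)$ be an $\LD$-formula. By uniqueness and compactness, $\varphi(x,b)\in p$ if and only if, for some $\cL$-formula $\psi(x_{\Lambda_s\cup I},z)$,
\[
\U\models\exists z\,\Bigl(d_{q^+}\psi(z)\wedge\forall x\,\bigl(\psi((\lambda x)_{\lambda},z)\to\varphi(x,b)\bigr)\Bigr),
\]
where $d_{q^+}\psi$ is the $\psi$-definition of $q^+$. So $\{b:\varphi(x,b)\in p\}$ is a small union of $A$-definable sets. The same argument for $\neg\varphi$ applies to its complement. Hence it is $A$-definable.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $Z$ be an $(I,s)$-chart and $d=|I\cap\Lambda_s|$. Every $q\in[Z]_d$ equals $\nabla_sp$ for some type $p$ with $I(p)=I$.
\end{corollary}

\begin{proof}
Extend $q$ to a type $q^+$ by choosing the coordinates in $I\setminus\Lambda_s$ independent over $\U$ and a realization of $q$. Then apply Proposition \ref{prop:lift}.
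\end{proof}

By a \emph{staircase of $X$} we mean $I(p)$ for a type $p$ in $X$.

\begin{corollary}\label{cor:max}
Let $X$ have order at most $r$. Every staircase of $X$ is contained in a maximal one, and every maximal one occurs in a pair from $\cF_r$.
\end{corollary}

\begin{proof}
Given $p_0$ in $X$, choose $(I,s)\in\cF_r$ with $I(p_0)\cap\Lambda_s=I\cap\Lambda_s$. By Lemma \ref{lem:chart} and Corollary \ref{cor:lift}, there is $p$ with $\nabla_sp=\nabla_sp_0$ and $I(p)=I\supseteq I(p_0)$. Since $s\geq r$, the type $p$ is in $X$. The finiteness of $\cF_r$ gives both assertions.
\end{proof}

\subsection{Canonical sets}
The next lemma uses only the exchange property and the definability of dimension.

\begin{lemma}\label{lem:canonical}
Let $S$ be a closed set of $\cL$-types of dimension $d$ in a fixed finite tuple of variables. Suppose that every $q\in S$ contains an $\cL$-definable set $Z_q$ with $[Z_q]_d\subseteq S$. Then there is an $\cL$-definable set $W$ with $[W]_d=S$ which is fixed by every automorphism of $\U$ that fixes $S$ setwise.
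\end{lemma}

\begin{proof}
By compactness, a finite union $Y$ of sets $Z_q$ satisfies $[Y]_d=S$. Write $Y=Y_{b_0}$ for an $\cL$-definable family $(Y_b)_b$ without parameters, and put
\begin{align*}
B&:=\{b:[Y_b]_d=S\}=\{b:\dim(Y_b\sd Y)<d\},\\
W&:=\bigl\{u:\dim\{b\in B:u\in Y_b\}=\dim B\bigr\}.
\end{align*}
Both sets are $\cL(b_0)$-definable, and $B$ is non-empty. An automorphism fixing $S$ fixes $B$, and therefore $W$.

It remains to show that $\dim(W\sd Y)<d$. Let $u$ satisfy $\dim(u/b_0)\geq d$. Call $b\in B$ \emph{generic} if $\dim(b/b_0u)=\dim B$. Generic elements exist, and $u\in W$ if and only if $u\in Y_b$ for some generic $b$. For generic $b$ we have $\dim(b/b_0u)=\dim(b/b_0)$, so additivity gives
\[
\dim(u/b_0b)=\dim(u/b_0)\geq d .
\]
Hence $u\notin Y_b\sd Y$. It follows that $u\in W$ if and only if $u\in Y$.
\end{proof}

\section{Elimination of imaginaries}\label{sec:EI}

We prove Theorem \ref{thm:C} in a sharper form, in which the order is not increased.

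\begin{theorem}\label{thm:EI}
Let $X\subseteq\U^n$ have order at most $r$. There is an $\cL$-definable $Y\subseteq\U^{\Lambda_r}$ such that $X=\nabla_r^{-1}(Y)$ and every automorphism of $\U$ fixing $X$ fixes $Y$.
\end{theorem}

\begin{proof}
For empty $X$ take $Y=\emptyset$. Otherwise we argue by induction on $d:=H_X(r)$. Write $X=\nabla_r^{-1}(Y_0)$ with $Y_0$ an $\cL$-definable set, and let
\[
S:=\{\nabla_rp:\ p\text{ is in }X\text{ and }H_p(r)\geq d\}.
\]
This is a continuous image of a compact set, so it is closed. Its members have dimension $d$, and it is fixed by the automorphisms fixing $X$.

We verify the hypothesis of Lemma \ref{lem:canonical}. Let $q=\nabla_rp_0\in S$, with $p_0$ in $X$. Choose $(I,s)\in\cF_r$ with $I(p_0)\cap\Lambda_s=I\cap\Lambda_s$, and an $(I,s)$-chart $Z$ in $\nabla_sp_0$. Put $d':=|I\cap\Lambda_s|=H_{p_0}(s)$. For $v\in\U^{\Lambda_r}$, let $Z(v)$ be the fiber of $Z$ over $v$, and set
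\[
Z_q:=\{v\in Y_0:\dim Z(v)\geq d'-d\}.
\]
By additivity, $q$ contains $Z_q$. Let $q'\in[Z_q]_d$. Adjoining to a realization $v$ of $q'$ a point of $Z(v)$ of maximal rank over $\U v$, we extend $q'$ to a member of $[Z]_{d'}$. By Corollary \ref{cor:lift}, $q'=\nabla_rp$ for some type $p$. This type is in $X$, because $q'$ contains $Y_0$. So $q'\in S$.

Let $W$ be given by Lemma \ref{lem:canonical}, and consider
\[
X':=X\sd\nabla_r^{-1}(W)=\nabla_r^{-1}(Y_0\sd W).
\]
It has order at most $r$. Let $p$ be any type with $H_p(r)\geq d$. If $\nabla_rp$ contains $Y_0$, then $\nabla_rp\in S$, so it contains $W$. If it contains $W$, then it lies in $[W]_d=S$, so it contains $Y_0$. Thus $p$ is not in $X'$. Hence $X'$ is empty or $H_{X'}(r)<d$.

By induction $X'=\nabla_r^{-1}(Y')$, with $Y'$ fixed by every automorphism fixing $X'$. An automorphism fixing $X$ fixes $W$, hence $X'$, hence $Y'$. So $Y:=W\sd Y'$ is as required.
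\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Fact \ref{fact:mc}, $X$ has order at most $r$ for some $r$. Take $Y$ as in Theorem \ref{thm:EI}. Since $X=\nabla_r^{-1}(Y)$, an automorphism fixes $X$ if and only if it fixes $Y$. So $c(Y)$ is a code for $X$. In particular $Y$ is defined over any model over which $X$ is defined. Finally, every imaginary is a code for a definable set.
\end{proof}

Definable and algebraic dependence between imaginaries of $T$ persist in $\Tg$, so we obtain the following.

\begin{corollary}
If $T$ eliminates imaginaries in a collection $\mathcal G$ of sorts, then so does $\Tg$, and every definable type of $\Tg$ has a possibly infinite code in $\mathcal G$. Weak and geometric elimination of imaginaries also pass from $T$ to $\Tg$.
\end{corollary}

The assertion on types is the analogue of \cite[Lemma 3.4]{BCP} whose absence is pointed out in \cite[Remark 3.6]{BCP}.

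\section{Growth functions and definable types}\label{sec:density}

\subsection{From the base theory to the derivations}
We show that every maximal staircase is attained by a definable type.

\begin{theorem}\label{thm:density}
Suppose that definable $1$-types are $\dim$-dense over codes (resp.\ $a$-codes) in $T$. Let $I$ be a maximal staircase of a definable set $X\subseteq\U^n$. Then $X$ contains a type $p$ with $I(p)=I$ which is definable over $c_\Delta(X)$ (resp.\ over $\acl^{eq}_\Delta(c_\Delta(X))$).
\end{theorem}

\begin{proof}
Let $A$ be $\dcl^{eq}_\Delta(c_\Delta(X))$ (resp.\ $\acl^{eq}_\Delta(c_\Delta(X))$). By Corollary \ref{cor:max}, there is $s$ such that $I$ is settled at $s$ and $X=\nabla_s^{-1}(Y)$ for an $\cL$-definable $Y$. Put $d:=|I\cap\Lambda_s|$ and
\[
S:=\{\nabla_sp:\ p\text{ is in }X\text{ and }I(p)=I\}.
\]
By maximality, the condition $I(p)=I$ may be replaced here by $I(p)\supseteq I$. So $S$ is closed, by Lemma \ref{lem:stair}(2). It is non-empty, its members have dimension $d$, and it is fixed by the automorphisms fixing $X$.

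By Lemma \ref{lem:chart}, each $q\in S$ contains an $(I,s)$-chart $Z$, and therefore $Z\cap Y$. Corollary \ref{cor:lift} gives $[Z\cap Y]_d\subseteq S$. So Lemma \ref{lem:canonical} provides an $\cL$-definable set $W$ with $[W]_d=S$ and $c(W)\in\dcl_\Delta^{eq}(c_\Delta(X))$. Note that $\dim W=d$.

By Fact \ref{fact:1ton}, $W$ contains an $A$-definable $\cL$-type $q$ of dimension $d$. Then $q\in S$, so $q$ contains $Y$ and an $(I,s)$-chart. The hypothesis, applied to the set $\U$, also gives a non-algebraic $A$-definable $\cL$-type $\rho$ in one variable.

Take a realization $u_{\Lambda_s}$ of $q$. For $\lambda\in I\setminus\Lambda_s$, in increasing order, let $u_\lambda$ realize the definable extension of $\rho$ over $\U$ and the elements already chosen. Let $q^+$ be the $\cL$-type of $u_{\Lambda_s\cup I}$ over $\U$. It is a product of $A$-definable types, so it is $A$-definable. Moreover $u_I$ is independent over $\U$. Proposition \ref{prop:lift} yields an $A$-definable type $p$ with $I(p)=I$ and $\nabla_sp=q$. Since $q$ contains $Y$, the type $p$ is in $X$.
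\end{proof}

\subsection{The converse}
We return to $T$ through the field of constants. That the constants form an elementary $\cL$-substructure is known \cite{FK,FT2}; the short argument is included.

\begin{proposition}\label{prop:converse}
Suppose that $\eta_1=\dots=\eta_m=0$. If definable $1$-types are dense over codes (resp.\ $a$-codes) in $\Tg$, then they are $\dim$-dense over codes (resp.\ $a$-codes) in $T$.
\end{proposition}

\begin{proof}
Let $\varepsilon\in\{0,1\}$. We first check that every infinite $\cL$-definable $Y\subseteq\U$ has a point $a$ with $\delta_1a=\varepsilon$ and $\delta_ia=0$ for $i>1$. Take a new point $u$ of $Y$ in an $\cL$-elementary extension $N$ of $\U$, and complete it to a basis of $N$ over $\U$. Extend the derivations so that $\delta_1u=\varepsilon$ and all other values on the basis are $0$. By Fact \ref{fact:der}, $N\models T^\Delta$. So $a$ exists by existential closedness.

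Let $C:=\bigcap_i\ker\delta_i$. Then $\acl(C)=C$ by Fact \ref{fact:der}(3). Together with the case $\varepsilon=0$, the Tarski--Vaught test shows that $C$ is an elementary $\cL$-substructure of $\U$. By saturation of $\U$, every $\cL$-type over $\emptyset$ is realized in $C$.

Let $Y\subseteq\U$ be non-empty and $\cL(b)$-definable. The existence of the required type in $Y$ depends only on the $\cL$-type of $b$, so we may assume that $b$ is in $C$. Write $e:=c(Y)=f(b)$, with $f$ a function $\emptyset$-definable in $T^{eq}$.

We claim that a set $P\subseteq C^l$ which is $\LD$-definable over $e$ is $\cL$-definable over $e$ in the structure $C$. Let $\varphi(y,e)$ define $P$. The derivatives of a tuple from $C$ are zero. So by Fact \ref{fact:mc}, the formula $\varphi(y,f(z))$ agrees on $C$ with an $\cL$-formula $\psi(y,z)$. Then $P$ is defined in $C$ by $\exists z\,(f(z)=e\wedge\psi(y,z))$, which proves the claim.

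If instead $P$ is definable over $\acl^{eq}_\Delta(e)$, it has finitely many conjugates over $e$. Belonging to the same conjugates is an $e$-definable equivalence relation on $C^l$ with finitely many classes. The claim applies to this relation, and $P$ is a union of its classes. So $P$ is $\cL$-definable in $C$ over the algebraic closure of $e$ in $T^{eq}$.

Put $X:=Y$ if $Y$ is finite, and $X:=\{x\in Y:\delta_1x=1\}$ otherwise. Then $X$ is non-empty and $e$-definable. By hypothesis it contains a type $p$ definable over $e$ (resp.\ over $\acl^{eq}_\Delta(e)$). The $\cL(C)$-formulas in $p$ form a complete $\cL$-type $q$ over the model $C$. By the last two paragraphs, $q$ is definable in $C$ over $e$ (resp.\ over its algebraic closure in $T^{eq}$). If $Y$ is infinite, $q$ is not realized in $C$, because $p$ contains $\delta_1x=1$. So $\dim q=\dim Y$ in both cases. The global $\cL$-type with the same defining scheme is as required.
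\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (1), and let $X$ be non-empty of order at most $r$. By Corollary \ref{cor:max}, $X$ has $\ell\leq|\cF_r|$ maximal staircases. Let $p_1,\dots,p_\ell$ be types attaining them, as given by Theorem \ref{thm:density}. Every $p$ in $X$ has $I(p)\subseteq I(p_j)$ for some $j$, and then $H_p\leq H_{p_j}$ by Lemma \ref{lem:stair}(1). This proves (2). The implication $(2)\Rightarrow(3)$ is immediate. Under the vanishing condition, $(3)\Rightarrow(1)$ is Proposition \ref{prop:converse}.
\end{proof}

\subsection{Ordered and valued fields}
The theories RCVF and $\mathrm{ACVF}$ of characteristic $0$ satisfy (AB) by \cite{vdD}, and RCVF is weakly o-minimal \cite{Dic}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We check statement (1) of Theorem \ref{thm:B}. For o-minimal $T$ this is \cite[Proposition 2.3]{BCP}, and the argument adapts to weakly o-minimal $T$ as follows. Let $Y\subseteq\U$ be non-empty and $\cL$-definable. If $Y$ is finite, take the type of its least element. Otherwise let $Y_1$ be the leftmost infinite convex component of $Y$, with its least element removed if it has one. Every $\cL$-definable subset of $\U$ either contains or is disjoint from some non-empty initial segment of $Y_1$. The sets of the first kind form a non-algebraic $\cL$-type in $Y$, definable over $c(Y)$.

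Theorem \ref{thm:B} now gives $p_1,\dots,p_\ell$. In the commuting case the $H_{p_j}$ are eventually polynomials, so their maximum $H_X$ eventually coincides with one of them.
\end{proof}

\begin{corollary}
If $T$ is a completion of $\mathrm{ACVF}$ of characteristic $0$, then definable types are $H$-dense over $a$-codes in $\Tg$.
\end{corollary}

\begin{proof}
An $\cL$-definable $Y\subseteq\U$ is canonically a finite union of Swiss cheeses \cite{Hol}, so their outer balls are algebraic over $c(Y)$. The generic type of such a ball is definable over the ball, lies in $Y$, and is non-algebraic unless the ball is a point \cite[\S2]{HHM}. Now apply Theorem \ref{thm:B}.
\end{proof}

In case (AB) with commuting derivations, the result has a geometric form. The \emph{ideal} of a set or of a type consists of the differential polynomials over $\U$ that vanish on it. By the Ritt--Raudenbush theorem, the ideal of a non-empty $X$ has finitely many minimal primes $\fp_1,\dots,\fp_h$. They are differential ideals, and their zero sets $V(\fp_j)$, the Kolchin components of $X$, are definable \cite[Chapter III]{Kol}.

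\begin{corollary}\label{cor:components}
Assume {\upshape(AB)}, that the derivations commute, and that definable $1$-types are $\dim$-dense over $a$-codes in $T$. Then each $\fp_j$ is the ideal of a type in $X$ definable over $\acl^{eq}_\Delta(c_\Delta(X))$. If $T$ is $\mathrm{RCF}$ or $\mathrm{RCVF}$, the type can be taken definable over $c_\Delta(X)$.
\end{corollary}

\begin{proof}
The set $X_j:=X\cap V(\fp_j)$ has finitely many conjugates over $c_\Delta(X)$, and its ideal is $\fp_j$. Indeed, suppose $f$ vanishes on $X_j$, and let $g\notin\fp_j$ lie in all the other minimal primes. Then $fg$ vanishes on $X$, so $f\in\fp_j$. As $\fp_j$ is prime, compactness gives a type $p_0$ in $X_j$ with ideal $\fp_j$.

By Theorem \ref{thm:B}, there is $p$ in $X_j$, definable over $\acl^{eq}_\Delta(c_\Delta(X_j))$, with $H_p\geq H_{p_0}$. Its ideal contains $\fp_j$. The parts of order at most $t$ of these two ideals are nested primes of a polynomial ring, of dimensions $H_p(t)$ and $H_{p_0}(t)$. So they are equal for every $t$.

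In the ordered case, each element of the field of definition of $\fp_j$ has a finite orbit over $c_\Delta(X)$. Since automorphisms preserve the order, it is fixed. So $X_j$ is definable over $c_\Delta(X)$, and we apply Theorem \ref{thm:A} to $X_j$.
\end{proof}

\begin{remark}\label{rem:examples}
Work in CODF.
\begin{enumerate}[(1)]
\item Let $X=\{(x,y):\delta x=\delta y=0\}\cup\{(x,y):y=0\}$. Then $H_X(0)=2$ and $H_X(2)=3$. A type in $X$ with $H_p(0)=2$ lies in the first piece, so $H_p$ is constantly $2$. Thus one type does not suffice in Theorem \ref{thm:A}.
\item The set $\{(x,y):y=\delta x\}$ has Kolchin polynomial $t+2$. Its projection to the first coordinate has Kolchin polynomial $t+1$, although the fibers are points. Thus the Kolchin polynomial is not a fibered dimension.
\end{enumerate}
\end{remark}

\subsection{Growth functions in families}
The $\delta$-dimension of CODF is code-definable \cite[Lemma 4.3]{BCP}. We end with the corresponding property of growth functions, which needs no hypothesis on definable types. For Kolchin polynomials in differentially closed fields, it is due to Freitag, Le\'on S\'anchez and Li \cite{FLL}, with effective bounds.

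\begin{proposition}
Let $(X_b)_b$ be a $\emptyset$-definable family of subsets of $\U^n$. Only finitely many functions $H_{X_b}$ occur, and each occurs on a $\emptyset$-definable set of parameters $b$.
\end{proposition}

\begin{proof}
By Fact \ref{fact:mc}, $X_b=\nabla_r^{-1}(Y_b)$, where $Y_b$ is given by a fixed $\cL$-formula with parameters $\nabla_rb$. For $I$ occurring in $\cF_r$, let $P_I$ be the set of $b$ such that some staircase of $X_b$ contains $I$. By Corollary \ref{cor:max}, $H_{X_b}(t)$ is the maximum of $|I\cap\Lambda_t|$ over the $I$ with $b\in P_I$. So it suffices to show that each $P_I$ is $\emptyset$-definable.

By compactness, $b\notin P_I$ if and only if $X_b$ is covered by finitely many sets of the form \eqref{eq:alg} with $\lambda\in I$. By Lemmas \ref{lem:list} and \ref{lem:chart} and Corollary \ref{cor:lift}, $b\in P_I$ if and only if there are $(J,s)\in\cF_r$ with $J\supseteq I$ and a $(J,s)$-chart $Z$ such that
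\[
\dim\{u\in Z:u_{\Lambda_r}\in Y_b\}=|J\cap\Lambda_s| .
\]
In both descriptions, fix the rules and quantify existentially over the tuples $k$. This exhibits $P_I$ and its complement as small unions of $\emptyset$-definable sets.
\end{proof}

\end{document}
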